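\documentclass[10pt]{article}
\usepackage[a4paper,centering,vscale=0.75,hscale=0.7]{geometry}
\usepackage{mathtools}
\usepackage{amsthm,amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\dom}{\mathsf{D}}
\newcommand{\E}{\mathop{{}\mathbb{E}}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\erre}{\mathbb{R}}
\newcommand{\enne}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\embed}{\hookrightarrow}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiterX\ip[2]{\langle}{\rangle}{#1,#2}
\numberwithin{equation}{section}

\title{Kolmogorov operators of dissipative SPDEs with singular drift:\\
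  a finite-dimensional proof of $L^1$-uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of a theorem of Marinelli and Scarpa: for a
  semilinear parabolic SPDE with additive noise and monotone drift of
  arbitrary growth, the generator of the transition semigroup in $L^1$
  of an invariant measure is the closure of the Kolmogorov operator.
  The equation is compared with a finite system for step functions, so
  that only finite-dimensional calculus is needed. The argument
  dispenses with two hypotheses of the original theorem and shows that
  cylindrical functions already form a core.
\end{abstract}

\section{Introduction}
\label{sec:intro}
This paper is concerned with the transition semigroup $P$ of the equation
\begin{equation}
  \label{eq:0}
  dX + AX\,dt + \beta(X)\,dt = B\,dW, \qquad X(0)=x,
\end{equation}
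on $H:=L^2(D)$, where $D \subset \erre^d$ is a smooth bounded domain.
Here $A:V \to V'$ is a coercive linear operator with sub-Markovian
resolvent, $\beta$ is a continuous increasing function whose rate of
growth is arbitrary, and $B$ is a Hilbert-Schmidt operator (see
\S\ref{sec:ass} for the hypotheses). Marinelli and Scarpa
\cite[Theorem~6.5]{MS:erg} proved that, for any invariant measure
$\mu$, the generator of $P$ in $L^1(H,\mu)$ is the closure of the
Kolmogorov operator of \eqref{eq:0}. Their proof regularizes $\beta$
and solves the resulting Kolmogorov equation on $H$. This calls for
several It\^o formulas in a generalized variational setting, first and
second-order Fr\'echet differentiability of the solution map of an
SPDE, a comparison of mild and variational solutions, and a smoothing
estimate from $V'$ to $H$. It also calls for two additional
hypotheses: that $V \embed L^4(D)$, and that $H$ is the domain of a
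fractional power of a shift of $A$ on $V'$. We prove the theorem
without these tools and hypotheses. The only result on SPDEs that we
quote is the well-posedness of \eqref{eq:0}, which defines $P$.

The general strategy is classical: one solves an approximate
Kolmogorov equation and controls the error by a gradient bound. It is
used with infinite-dimensional approximations in \cite{BDP,DPR} and,
after \cite{MS:erg}, in \cite{Big} for drifts of polynomial growth and
in \cite{SZ} for the Allen-Cahn equation with logarithmic potential.
Finite-dimensional approximations with dimension-free gradient bounds
are used by Liskevich and R\"ockner \cite[Theorem~2]{LR}, whose
$L^1$-uniqueness criterion is the closest to our argument, and in
\cite{BDRS,Ebe,RS}. The bounds in \cite{BDRS,LR} are in Hilbert norms.
Here $\beta(x)$ is only known to lie in $L^1(D)$, so the gradient has
to be bounded in $L^\infty(D)$. The idea of deducing this bound from
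contractivity in $L^1(D)$ is due to \cite{MS:erg}.

What we add is a finite-dimensional approximation that retains this
contractivity, as spectral projections in general do not. Let $T_n$ be
a resolvent of $A$ followed by averaging over the cells of a fine
partition of $D$. Its range consists of step functions, on which
superposition operators act coordinatewise. Moreover, there is a
matrix $A_n$, accretive for the $L^1$ norm, such that $T_nAx - A_nT_nx$
is small \emph{in $H$} for $x \in V$, although $Ax$ is only in $V'$.
Hence the linear and the nonlinear error are both small in $L^1(D)$,
and one elementary gradient bound takes care of both.

\smallskip

The text is organized as follows. Section~\ref{sec:ass} lists the
assumptions. In Section~\ref{sec:aux} we construct $T_n$ and $A_n$ and
solve the Kolmogorov equation on the range of $T_n$. The integrability
of invariant measures is proved in Section~\ref{sec:inv}, and the main
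result, Theorem~\ref{thm:main}, in Section~\ref{sec:kolm}.

\section{General assumptions and well-posedness}
\label{sec:ass}
\subsection{Notation}
The norms of $H$, $L^1(D)$ and $L^\infty(D)$ are $\norm{\cdot}$,
$\norm{\cdot}_1$ and $\norm{\cdot}_\infty$. We write
$\ip{\cdot}{\cdot}$ for the scalar product of $H$ and for the
dualities that extend it. The symbols $\cL$ and $\cL^2$ refer to
bounded and to Hilbert-Schmidt operators. A function is of class
$C^2_b$ if it is bounded and continuous together with its first two
Fr\'echet derivatives. By $a \lesssim b$ we mean $a \leq cb$, with a
constant $c$ that depends only on the data and on the subscripts of
$\lesssim$, if any. We set $\sgn 0 := 0$.

\subsection{Assumptions}
We adopt the standing hypotheses of \cite{MS:erg}, with single-valued
drift and additive noise as in the theorem cited above. The separable
Hilbert space $V$ is densely and compactly embedded in $H$, the
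operator $A$ belongs to $\cL(V,V')$, and:
\begin{itemize}
\item[(i)] $\ip{Av}{v} \geq C\norm{v}_V^2$ for some $C>0$ and all
  $v \in V$;
\item[(ii)] the part of $A$ in $H$ has a unique $m$-accretive
  extension $A_1$ in $L^1(D)$;
\item[(iii)] $0 \leq (I+\eps A_1)^{-1}u \leq 1$ whenever $\eps>0$ and
  $0 \leq u \leq 1$;
\item[(iv)] a power of the resolvent of $A_1$ is bounded from $L^1(D)$
  to $L^\infty(D)$;
\item[(v)] $\beta:\erre \to \erre$ is maximal monotone, i.e.\
  continuous and nondecreasing, and $\beta(0)=0$;
\item[(vi)] $j(r):=\int_0^r \beta$ satisfies
  $\limsup_{\abs{r}\to\infty} j(r)/j(-r)<\infty$, so that
  $j(-r) \lesssim 1+j(r)$;
\item[(vii)] $W$ is a cylindrical Wiener process on a separable
  Hilbert space $U$, and $B \in \cL^2(U,H)$.
\end{itemize}
The convex conjugate $j^* \geq 0$ of $j$ satisfies Young's inequality
$rs \leq j(r)+j^*(s)$, with equality for $s=\beta(r)$. Assumption (iv)
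enters only through the following well-posedness theorem of
\cite{MS:wp} (stated there for even $j$; for (vi) see
\cite{MS:erg,MS:ref}).

\begin{thm}
  \label{thm:WP}
  For each $x \in H$ there is a unique adapted process $X=X^x$, with
  weakly continuous paths in $H$, such that, for all $t>0$,
  \begin{gather*}
    X \in L^2(\Omega;L^\infty(0,t;H)) \cap L^2(\Omega;L^2(0,t;V)),\\
    \beta(X),\ j(X),\ j^*(\beta(X)) \in L^1(\Omega\times(0,t)\times D),\\
    X(t) + \int_0^t AX(s)\,ds + \int_0^t \beta(X(s))\,ds = x + BW(t)
    \qquad \text{in } V' \cap L^1(D).
  \end{gather*}
  The map $x \mapsto X^x$ is Lipschitz from $H$ to
  $L^2(\Omega;L^\infty(0,t;H))$.
\end{thm}
We shall use the equation only by testing it against elements of
$V \cap L^\infty(D)$. The associated Markovian semigroup
$P_tf(x):=\E f(X^x(t))$ is Feller, by continuous dependence on $x$.

\section{Auxiliary results}
\label{sec:aux}
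\subsection{Approximation by step functions}
The resolvent $J_\eps:=(I+\eps A)^{-1} \in \cL(V',V)$ is a contraction
on $H$ and, by (ii) and (iii), extends to a sub-Markovian contraction
on $L^1(D)$. We recall why $J_\eps \to I$ strongly in $H$, $V'$ and
$V$ as $\eps \to 0$. For $v \in V$, the difference $u:=J_\eps v - v$
solves $u+\eps Au=-\eps Av$, so that
\[
  \norm{u}^2 + \eps C\norm{u}_V^2 \leq \eps\norm{Av}_{V'}\norm{u}_V.
\]
Thus $\norm{u}_V \lesssim \norm{v}_V$ and
$\norm{u}^2 \lesssim \eps\norm{v}_V^2$. Since $A:V \to V'$ is an
isomorphism and $J_\eps A=AJ_\eps$ on $V$, the family $(J_\eps)$ is
bounded on $V'$ as well as on $V$. Convergence in $H$ and in $V'$
follows by density, and convergence in $V$ by conjugation with $A$.

Partition $D$ by the dyadic cubes of side $2^{-m}$, discard the empty
cells, and let $\Pi_m$ be the operator of averaging over each cell. It
is an orthogonal projection in $H$ and a Markovian contraction on
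$L^1(D)$, and $\Pi_m \to I$ strongly in $H$.

\begin{lemma}
  \label{lm:T}
  For each $n \in \enne$ there are a finite partition $(D_i)$ of $D$,
  a linear operator $A_n$ on
  $E_n:=\operatorname{span}\{1_{D_i}\} \subset H$, and an operator
  \[
    T_nu = \sum_i \ip{u}{e_i}1_{D_i}, \qquad
    e_i \in V \cap L^\infty(D), \quad e_i \geq 0, \quad \int_D e_i \leq 1,
  \]
  thus defined both on $V'$ and on $L^1(D)$, with the following
  properties:
  \begin{itemize}
  \item[\emph{(a)}] $T_n$ is a contraction on $H$ and on $L^1(D)$, it
    is bounded on $V'$ uniformly in $n$, and $T_n \to I$ strongly in
    these three spaces;
  \item[\emph{(b)}] $\abs{\ip{T_nAx}{T_nx}} \lesssim \norm{x}_V^2$ and
    $\ip{T_nAx}{T_nx} \to \ip{Ax}{x}$ for all $x \in V$;
  \item[\emph{(c)}] $\ip{A_nz}{\sgn z} \geq 0$ for all $z \in E_n$;
  \item[\emph{(d)}] $\norm{T_nAx - A_nT_nx} \lesssim n^{-1}\norm{x}_V$
    for all $x \in V$.
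  \end{itemize}
\end{lemma}
\begin{proof}
  The operator $J:=J_{1/n}$ is compact from $V'$ to $H$. Strong
  convergence of contractions is uniform on compact sets, so we can
  choose first $\delta \in (0,1)$ and then $\Pi=\Pi_m$ such that
  \begin{equation}
    \label{eq:choice}
    \norm{(I-J_\delta)J}_{\cL(V',H)} \leq \frac1n, \qquad
    \norm{(I-\Pi)J}_{\cL(V',H)} \leq \frac{\delta}{n}.
  \end{equation}
  Let $E_n$ be the range of $\Pi$, and set
  \[
    T_n := \Pi J, \qquad A_n := \delta^{-1}\Pi(I-J_\delta)\big|_{E_n}.
  \]
  The average of $Ju$ over $D_i$ is a continuous linear function of
  $u$ both on $V'$ and on $L^1(D)$, hence is represented by some
  $e_i \in V \cap L^\infty(D)$. By (iii), $e_i \geq 0$ and
  $\int_D e_i \leq 1$.

  Being a product of contractions, $T_n$ is a contraction on $H$ and
  on $L^1(D)$. By \eqref{eq:choice} it inherits from $J_{1/n}$ the
  bound on $V'$ and the convergence in $H$ and $V'$. Convergence in
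  $L^1(D)$ follows by density, which proves (a). For (b), note that
  $\ip{T_nAx}{T_nx}=\ip{T_nAx}{J_{1/n}x}$, where $T_nAx \to Ax$ in
  $V'$ and $J_{1/n}x \to x$ in $V$. For (c), one has
  $\delta\ip{A_nz}{\sgn z} \geq \norm{z}_1 - \norm{\Pi J_\delta z}_1
  \geq 0$. Finally, the identity
  $\delta^{-1}(I-J_\delta)Jx=J_\delta JAx$ gives
  \[
    T_nAx - A_nT_nx = \Pi(I-J_\delta)JAx
    + \delta^{-1}\Pi(I-J_\delta)(I-\Pi)Jx.
  \]
  By \eqref{eq:choice}, the norm of the right-hand side is at most
  $(\norm{Ax}_{V'}+2\norm{x}_{V'})/n$.
\end{proof}

\subsection{A finite-dimensional Kolmogorov equation}
We endow $E_n$ with the scalar product of $H$ and set $B_n:=T_nB$.

\begin{lemma}
  \label{lm:fd}
  Let $b \in C^2_b(\erre)$ be nondecreasing, and let $g \in C^2_b(H)$
  satisfy $\norm{Dg(x)}_\infty \leq N$ for all $x \in H$. For each $n$
  there exists $w \in C^2_b(E_n)$ such that, for all $z \in E_n$,
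  \begin{equation}
    \label{eq:fd}
    w(z) - \frac12\Tr\bigl(B_n^*D^2w(z)B_n\bigr)
    + \ip{A_nz+b(z)}{Dw(z)} = g(z),
    \qquad \norm{Dw(z)}_\infty \leq N.
  \end{equation}
\end{lemma}
\begin{proof}
  The map $z \mapsto b(z)$ acts on each cell separately, so it is of
  class $C^2_b$ from $E_n$ to itself. Let $Z=Z^z$ solve
  \[
    dZ + \bigl(A_nZ + b(Z)\bigr)\,dt = B_n\,dW, \qquad Z(0)=z.
  \]
  Path by path this is an ordinary differential equation for $Z-B_nW$,
  hence $Z$ is of class $C^2$ in $z$. Its derivatives $Y_h$ and
  $Y_{hk}$ in the directions $h,k \in E_n$ solve
  \[
    y' + A_ny + b'(Z)y = \phi,
  \]
  with $(y(0),\phi)=(h,0)$ and $(y(0),\phi)=(0,-b''(Z)Y_hY_k)$,
  respectively. Testing with $\sgn y$, and using
  Lemma~\ref{lm:T}(c) and $b' \geq 0$, we get
  $\frac{d}{dt}\norm{y}_1 \leq \norm{\phi}_1$ for a.e.\ $t$. As all
  norms on $E_n$ are equivalent, it follows that
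  \[
    \norm{Y_h(t)}_1 \leq \norm{h}_1, \qquad
    \norm{Y_{hk}(t)}_1 \lesssim_{n,b} t\,\norm{h}_1\norm{k}_1.
  \]
  Set $Q_tf(z):=\E f(Z^z(t))$ and $w:=\int_0^\infty e^{-t}Q_tg\,dt$.
  These bounds allow us to differentiate twice under the integral
  signs, which gives $w \in C^2_b(E_n)$ and
  $\abs{\ip{Dw(z)}{h}} \leq N\norm{h}_1$. Taking $h=1_{D_i}$ yields
  the gradient bound. By the Markov property,
  $Q_tw=e^t\int_t^\infty e^{-s}Q_sg\,ds$, whose derivative at $t=0$ is
  $w-g$. Computing the same derivative by It\^o's formula, we obtain
  the equation.
\end{proof}

\section{Invariant measures}
\label{sec:inv}
Consider the lower semicontinuous functions from $H$ to $[0,+\infty]$
\[
  \Phi(x) := C\norm{x}_V^2 + \int_D x\beta(x), \qquad
  \Psi(x) := 1 + \norm{x}_V + \norm{\beta(x)}_1,
\]
both equal to $+\infty$ outside $V$. Since
$\abs{\beta(r)} \leq r\beta(r)+\max_{[-1,1]}\abs{\beta}$, we have
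$\Psi \lesssim 1+\Phi$. The integrability of $\Psi$ will follow from
an energy inequality. In its proof we combine Young's inequality with
sub-Markovian smoothing, a device borrowed from \cite{MS:wp}.

\begin{lemma}
  \label{lm:energy}
  For all $x \in H$ and $t>0$,
  \[
    \frac1t\int_0^t P_s\Phi(x)\,ds
    \leq \frac{\norm{x}^2}{2t} + \frac12\norm{B}^2_{\cL^2(U,H)}.
  \]
\end{lemma}
\begin{proof}
  Let $\xi:=\beta(X)$ and $\Theta:=j(X)+j(-X)+j^*(\xi)$. By (vi),
  $\Theta$ is integrable on $\Omega\times(0,t)\times D$. Young's
  inequality gives
  $\abs{X(y)\xi(y')} \leq j(X(y))+j(-X(y))+j^*(\xi(y'))$ for
  $y,y' \in D$. Integrating against the subprobability measure
  $e_i(y)e_i(y')\,dy\,dy'$, we find
  \[
    \abs{(T_nX)(T_n\xi)} \leq T_n\Theta.
  \]
  By Lemma~\ref{lm:T}(a), $T_nX$, $T_n\xi$ and $T_n\Theta$ converge to
  $X$, $\xi$ and $\Theta$ in $L^1(\Omega\times(0,t)\times D)$. Hence
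  $(T_nX)(T_n\xi) \to X\xi$ in the same space, by Vitali's theorem.

  Testing the equation against the $e_i$ shows that
  $d(T_nX)+(T_nAX+T_n\xi)\,dt=B_n\,dW$ in $E_n$. It\^o's formula for
  $\norm{T_nX}^2$, in which the stochastic integral is a martingale,
  then yields
  \[
    \E\int_0^t \ip{T_nAX}{T_nX}\,ds + \E\int_0^t \ip{T_n\xi}{T_nX}\,ds
    \leq \frac12\norm{x}^2 + \frac{t}{2}\norm{B}^2_{\cL^2(U,H)}.
  \]
  We conclude by letting $n \to \infty$, using Lemma~\ref{lm:T}(b) in
  the first term, and applying (i).
\end{proof}

\begin{prop}
  \label{prop:inv}
  The semigroup $P$ has an invariant measure, and every invariant
  measure $\mu$ satisfies
  $\int_H \Phi\,d\mu \leq \frac12\norm{B}^2_{\cL^2(U,H)}$. In
  particular, $\Psi \in L^1(H,\mu)$.
\end{prop}
\begin{proof}
  The sublevel sets of $\Phi$ are compact in $H$, so the time averages
  of the laws of $X^0$ are tight by Lemma~\ref{lm:energy}. Existence
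  thus follows from the Krylov-Bogoliubov theorem \cite[\S3.1]{DZ}. If
  $\mu$ is invariant and $k \in \enne$, the same lemma gives
  \[
    \int_H \Phi\wedge k\,d\mu
    = \int_H \frac1t\int_0^t P_s(\Phi\wedge k)\,ds\,d\mu
    \leq \int_H k \wedge \Bigl(\frac{\norm{x}^2}{2t}
    + \frac12\norm{B}^2_{\cL^2(U,H)}\Bigr)\,\mu(dx).
  \]
  Let $t \to \infty$ and then $k \to \infty$.
\end{proof}

\begin{rmk}
  This section also applies to a Lipschitz coefficient
  $B:H \to \cL^2(U,H)$ under the condition
  $\ip{Ax}{x} \geq \frac12\norm{B(x)}^2_{\cL^2(U,H)}+C\norm{x}_V^2-C_0$
  of \cite[\S5]{MS:erg}. The It\^o correction is then absorbed by the
  term containing $A$, and $C_0$ replaces
  $\frac12\norm{B}^2_{\cL^2(U,H)}$ in the bounds.
\end{rmk}

\section{The Kolmogorov equation}
\label{sec:kolm}
Fix an invariant measure $\mu$. Let $\cD$ be the space of those
$f \in C^2_b(H)$ whose gradient takes values in a bounded subset of
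$V \cap L^\infty(D)$. Let $\cC \subset \cD$ be the space of
cylindrical functions
\[
  x \longmapsto \varphi\bigl(\ip{x}{h_1},\ldots,\ip{x}{h_k}\bigr),
  \qquad k \in \enne, \quad \varphi \in C^2_b(\erre^k), \quad
  h_1,\ldots,h_k \in V \cap L^\infty(D).
\]
The domain chosen in \cite{MS:erg} for the Kolmogorov operator lies
between the two:
\begin{equation}
  \label{eq:dom}
  \cC \subset C^1_b(V') \cap C^2_b(H) \cap C^1_b(L^1(D)) \subset \cD.
\end{equation}
For $f \in \cD$ we define, on the set $\{\Psi<\infty\}$ of full measure,
\[
  L_0f(x) := -\frac12\Tr\bigl(B^*D^2f(x)B\bigr)
  + \ip{Ax}{Df(x)} + \ip{\beta(x)}{Df(x)},
\]
and $L_0f:=0$ elsewhere. Then $\abs{L_0f} \lesssim_f \Psi$, so
$L_0f \in L^1(H,\mu)$. If $w \in C^2_b(E_n)$, then
$w \circ T_n \in \cC$ and, by the chain rule,
\begin{equation}
  \label{eq:chain}
  L_0(w\circ T_n)(x) = -\frac12\Tr\bigl(B_n^*D^2w(T_nx)B_n\bigr)
  + \ip{T_nAx + T_n\beta(x)}{Dw(T_nx)}.
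\end{equation}

The space $\cC$ is dense in $L^1(H,\mu)$. Indeed, bounded Lipschitz
functions $f$ are dense, $f\circ T_n \to f$ boundedly and pointwise,
and mollification in $E_n$ approximates $f \circ T_n$ uniformly by
elements of $\cC$.

By invariance, $P$ extends to a contraction semigroup on $L^1(H,\mu)$.
For $f \in \cC$, the finite-dimensional It\^o formula applied to the
processes $\ip{X}{h_i}$ gives
\begin{equation}
  \label{eq:dynkin}
  P_tf = f - \int_0^t P_sL_0f\,ds.
\end{equation}
Thus $\norm{P_tf-f}_{L^1(H,\mu)} \leq t\norm{L_0f}_{L^1(H,\mu)}$, and
$P$ is strongly continuous by density. We denote its generator by $-L$.

\begin{lemma}
  \label{lm:ext}
  One has $\cD \subset \dom(L)$ and $L=L_0$ on $\cD$.
\end{lemma}
\begin{proof}
  On $\cC$ this follows from \eqref{eq:dynkin}. Let $f \in \cD$ and
  $f_n:=f\circ T_n \in \cC$. Then $L_0f_n$ is given by
  \eqref{eq:chain} with $f$ in place of $w$. Fix $x$ with
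  $\Psi(x)<\infty$. The sequence $Df(T_nx)$ converges to $Df(x)$ in
  $H$ and is bounded in $V \cap L^\infty(D)$, so it converges weakly
  in $V$ and weakly* in $L^\infty(D)$. By Lemma~\ref{lm:T}(a),
  $T_nAx \to Ax$ in $V'$, $T_n\beta(x) \to \beta(x)$ in $L^1(D)$,
  $D^2f(T_nx) \to D^2f(x)$ in $\cL(H,H)$, and $B_n \to B$ in
  $\cL^2(U,H)$. Hence $L_0f_n(x) \to L_0f(x)$, and
  $\abs{L_0f_n} \lesssim_f \Psi$. By dominated convergence,
  $f_n \to f$ and $Lf_n \to L_0f$ in $L^1(H,\mu)$. The claim follows
  because $L$ is closed.
\end{proof}

\begin{lemma}
  \label{lm:range}
  The space $(I+L_0)\cC$ is dense in $L^1(H,\mu)$.
\end{lemma}
\begin{proof}
  It suffices to approximate a given $g \in \cC$. Let
  $N:=\sup_x\norm{Dg(x)}_\infty$, fix a nondecreasing
  $b \in C^2_b(\erre)$, let $w_n$ be given by Lemma~\ref{lm:fd}, and
  set $v_n:=w_n\circ T_n \in \cC$. Compare \eqref{eq:chain} with
  \eqref{eq:fd} at $z=T_nx$. The second-order terms coincide, and we
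  are left with
  \[
    v_n(x) + L_0v_n(x) = g(T_nx) + \ip{r_n(x)}{Dw_n(T_nx)},
  \]
  where
  \[
    r_n(x) := \bigl(T_nAx - A_nT_nx\bigr) + \bigl(T_n\beta(x) - b(T_nx)\bigr).
  \]
  By Lemma~\ref{lm:T}(a) and (d), if $\Psi(x)<\infty$ then
  $r_n(x) \to \beta(x)-b(x)$ in $L^1(D)$ and
  $\norm{r_n(x)}_1 \lesssim_b \Psi(x)$. Since
  $\norm{Dw_n(T_nx)}_\infty \leq N$ and $g\circ T_n \to g$ boundedly
  and pointwise, dominated convergence yields
  \begin{equation}
    \label{eq:key}
    \limsup_{n\to\infty}\,\norm{v_n+L_0v_n-g}_{L^1(H,\mu)}
    \leq N\int_H \norm{\beta(x)-b(x)}_1\,\mu(dx).
  \end{equation}
  It remains to choose $b$. The function
  $r \mapsto \beta(\max\{-k,\min\{r,k\}\})$ is bounded, nondecreasing
  and uniformly continuous, so one of its mollifications $b_k$ is
  uniformly within $1/k$ of it. Then $b_k \in C^2_b(\erre)$ is
  nondecreasing, $\abs{b_k} \leq 1+\abs{\beta}$, and $b_k \to \beta$
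  pointwise. As $\norm{\beta(\cdot)}_1 \in L^1(H,\mu)$, the right-hand
  side of \eqref{eq:key} with $b=b_k$ tends to zero as $k \to \infty$,
  again by dominated convergence.
\end{proof}

We can now prove the main result. In view of \eqref{eq:dom}, it
contains \cite[Theorem~6.5]{MS:erg}.

\begin{thm}
  \label{thm:main}
  Assume \emph{(i)--(vii)}, let $\mu$ be any invariant measure of $P$,
  and let $\dom(L_0)$ be any linear space with
  $\cC \subset \dom(L_0) \subset \cD$. Then $L$ is the closure of
  $(L_0,\dom(L_0))$ in $L^1(H,\mu)$.
\end{thm}
\begin{proof}
  By Lemma~\ref{lm:ext}, $L$ is a closed extension of $L_0$. Since
  $-L$ generates a contraction semigroup, $I+L$ is an isomorphism from
  $\dom(L)$, with the graph norm, onto $L^1(H,\mu)$. By
  Lemma~\ref{lm:range} it maps $\cC$ onto a dense subspace. Therefore
  $\cC$, and a fortiori $\dom(L_0)$, is dense in $\dom(L)$ for the
  graph norm.
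\end{proof}

In particular, the Kolmogorov equation $\alpha v+\overline{L_0}v=f$
has exactly one solution for each $\alpha>0$ and $f \in L^1(H,\mu)$,
and $P$ is the only strongly continuous semigroup on $L^1(H,\mu)$
whose generator extends $-L_0$.

\begin{thebibliography}{99}
\bibitem{BDP} V.~Barbu and G.~Da~Prato, \emph{Ergodicity for nonlinear
    stochastic equations in variational formulation}, Appl. Math.
  Optim. \textbf{53} (2006), 121--139.

\bibitem{Big} D.~A. Bignamini, \emph{$L^2$-theory for transition
    semigroups associated to dissipative systems}, arXiv:2110.05271.

\bibitem{BDRS} V.~I. Bogachev, G.~Da~Prato, M.~R\"ockner, and S.~V.
  Shaposhnikov, \emph{An analytic approach to infinite-dimensional
    continuity and Fokker--Planck--Kolmogorov equations},
  arXiv:1305.7348.

\bibitem{DPR} G.~Da~Prato and M.~R\"ockner, \emph{Singular dissipative
    stochastic equations in Hilbert spaces}, Probab. Theory Related
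  Fields \textbf{124} (2002), 261--303.

\bibitem{DZ} G.~Da~Prato and J.~Zabczyk, \emph{Ergodicity for
    infinite-dimensional systems}, Cambridge University Press, 1996.

\bibitem{Ebe} A.~Eberle, \emph{Uniqueness and non-uniqueness of
    semigroups generated by singular diffusion operators}, Lecture
  Notes in Math., vol.~1718, Springer, 1999.

\bibitem{LR} V.~Liskevich and M.~R\"ockner, \emph{Strong uniqueness
    for certain infinite dimensional Dirichlet operators and
    applications to stochastic quantization}, Ann. Scuola Norm. Sup.
  Pisa Cl. Sci. (4) \textbf{27} (1998), 69--91.

\bibitem{MS:wp} C.~Marinelli and L.~Scarpa, \emph{A variational
    approach to dissipative SPDEs with singular drift}, Ann. Probab.
  \textbf{46} (2018), 1455--1497.

\bibitem{MS:erg} C.~Marinelli and L.~Scarpa, \emph{Ergodicity and
    Kolmogorov equations for dissipative SPDEs with singular drift: a
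    variational approach}, Potential Anal. \textbf{52} (2020),
  69--103. Numbering refers to arXiv:1710.05612 (October 2017).

\bibitem{MS:ref} C.~Marinelli and L.~Scarpa, \emph{Refined existence
    and regularity results for a class of semilinear dissipative
    SPDEs}, arXiv:1711.11091.

\bibitem{RS} M.~R\"ockner and Z.~Sobol, \emph{Kolmogorov equations in
    infinite dimensions: well-posedness and regularity of solutions,
    with applications to stochastic generalized Burgers equations},
  Ann. Probab. \textbf{34} (2006), 663--727.

\bibitem{SZ} L.~Scarpa and M.~Zanella, \emph{Degenerate Kolmogorov
    equations and ergodicity for the stochastic Allen--Cahn equation
    with logarithmic potential}, Stoch. Partial Differ. Equ. Anal.
  Comput. \textbf{12} (2024), 281--325.
\end{thebibliography}

\end{document}
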